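\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Unusually large components in near-critical percolation\\ on the hypercube and on high-dimensional tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In critical percolation on a hypercube or a high-dimensional torus with $n$ vertices, the largest component typically has about $n^{2/3}$ vertices. We estimate the probability that it has at least $an^{2/3}$ vertices, throughout the range $1\ll a\ll n^{1/3}$. On the hypercube this probability is $\exp(-(1+o(1))a^3/8)$. More generally, the exponent found by Pittel and Roberts for the Erd\H{o}s-R\'enyi graph is correct on the hypercube both inside and outside the critical window. On tori we prove upper and lower bounds with constants $1/8\mp\delta$, where $\delta\to0$ as the dimension or the range of the edges grows. The previous uniform upper bound decayed only exponentially in $a$.

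\vspace{2mm}
\emph{MSC class:} 60K35, 05C80, 60F10.
\end{abstract}

\section{Introduction}

In bond percolation on a graph with $n$ vertices, each edge is open with probability $p$, independently of the others. On the complete graph this produces the Erd\H{o}s-R\'enyi graph. The hypercube and tori of high dimension have much more geometry, but their phase transitions look the same. There is a critical window of relative width $n^{-1/3}$, within which the size $L_1$ of the largest component is of order $n^{2/3}$ \cite{B1,B2,HH2}.

We ask how far this resemblance extends into the tail of $L_1$. For the Erd\H{o}s-R\'enyi graph with $p=n^{-1}+\lambda n^{-4/3}$, Pittel \cite{Pit} and Roberts \cite{Rob} showed that for large $a$,
\begin{equation}\label{eq:PR}
\P(L_1\ge an^{2/3})\approx\frac{a^{1/2}}{(8\pi)^{1/2}G'_\lambda(a)}e^{-G_\lambda(a)},\qquad\text{where } G_\lambda(a)=\frac a8(a-2\lambda)^2.
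\end{equation}
Roberts allowed $a$ and $\lambda$ to grow as small powers of $n$, and asked whether results of this kind hold for other models in the same universality class. The known proofs count connected graphs or analyse an explicit random walk. Neither tool is available on the hypercube or the torus, where even the critical probability is defined only implicitly.

In this article we show that the exponent $G_\lambda(a)$ is universal for transitive graphs with a small triangle diagram, subject to a mild spectral condition for the lower bound. The main new ingredient is a deterministic inequality. It says that, to leading order, removing any sequence of vertices uses up the graph at least as quickly as it would use up the complete graph. We therefore never need to know what an unusually large component looks like.

Our estimates are for the logarithm of the probability, so they do not recover the polynomial factor in \eqref{eq:PR}. On a torus of fixed dimension they determine the constant in the exponent only up to a small error.

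\section{Results and further discussion}

\subsection{Main results}

Let $\Gamma$ be a finite connected vertex-transitive graph with $n$ vertices and degree $m$. Write $\P_p$ for the law of percolation on $\Gamma$, $\Cc(v)$ for the component of a vertex $v$, and $\chi(p)=\E_p|\Cc(v)|$. As in \cite{B1}, we fix a small constant $\kappa>0$ and define $p_c$ by
\[\chi(p_c)=\kappa n^{1/3}.\]
(It is enough that $\kappa^3\le\frac1{40}\wedge\beta_0$, where $\beta_0$ is the absolute constant in \cite[Theorem 1.3]{B2}.) Set $p_\lambda=p_c+\lambda m^{-1}n^{-1/3}$. Throughout, $k$ is a positive integer and $a=k/n^{2/3}$.

\begin{thm}\label{thm:cube}
Let $\Gamma$ be the hypercube $\{0,1\}^m$, and let $m\to\infty$. Suppose that $a\to\infty$, $a+|\lambda|=o(n^{1/3})$ and $\limsup\lambda/a<1/2$. Then
\begin{enumerate}[(a)]
\item $\P_{p_\lambda}(L_1\ge k)=e^{-(1+o(1))G_\lambda(a)}$,
\item $\P_{p_\lambda}(|\Cc(v)|\ge k)=n^{-1/3}e^{-(1+o(1))G_\lambda(a)}$.
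\end{enumerate}
The same holds for the Hamming graphs $K_r^d$ as $r^d\to\infty$.
\end{thm}

The constant $1/2$ cannot be increased, since $L_1$ is typically close to $2\lambda n^{2/3}$ when $\lambda\to\infty$ \cite{HN}. In that regime the theorem describes the upper deviations of the emerging giant component. If $p=p_c+\eps/m$ with $n^{-1/3}\ll\eps\ll1$, then for fixed $x>0$,
\[\P_p(L_1\ge(2+x)\eps n)=\exp\big(-(1+o(1))\tfrac18x^2(2+x)\eps^3n\big).\]

\begin{thm}\label{thm:torus}
Let $\delta\in(0,1/8)$. Let $\Gamma$ be the torus $(\Z/r\Z)^d$, either with nearest-neighbour edges and $d\ge d_0(\delta)$, or with $d>6$ and edges between all vertices at $\ell^\infty$-distance at most $L$, where $L\ge L_0(\delta,d)$. Let $p$ be the critical probability of the corresponding infinite lattice. There exists $\gamma>0$, not depending on $r$, such that
\[e^{-(1/8+\delta)a^3}\le\P_p(L_1\ge k)\le e^{-(1/8-\delta)a^3}\qquad\text{whenever }\gamma^{-1}\le a\le\gamma n^{1/3}.\]
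Moreover, there are $c,C>0$, not depending on $r$, such that $ce^{-Ca^3}\le\P_p(L_1\ge k)\le Ce^{-ca^3}$ for all $1\le k\le n$.
\end{thm}

Both theorems follow from one general result. Let $\tau_q$ be the matrix with entries $\tau_q(x,y)=\P_q(y\in\Cc(x))$. Powers of $\tau_q$ will always be matrix powers. This matrix is positive semidefinite, since $f^T\tau_qf=\E_q\sum_K(\sum_{x\in K}f(x))^2$ where $K$ runs over components. Its largest eigenvalue is $\chi(q)$. We use the triangle condition of \cite{B2},
\begin{equation}\label{T}\tag{T}
\frac1m\le\beta\quad\text{and}\quad\tau_q^3(x,y)\le\ind_{\{x=y\}}+\beta+\frac{10\chi(q)^3}{n}\quad\text{for all $x$, $y$ and $q\le p_c$},
\end{equation}
and the spectral condition
\begin{equation}\label{S}\tag{S}
\text{the second largest eigenvalue of $\tau_q$ is at most $n^{3/10}$ for all $q\le p_c$.}
\end{equation}

\begin{thm}\label{thm:gen}
For each $\delta\in(0,1/8]$ there exists $\gamma=\gamma(\delta,\kappa)>0$ with the following property. Suppose that \eqref{T} holds with $\beta\le\gamma$, and that
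\begin{equation}\label{eq:range}
a\ge1/\gamma,\qquad a+|\lambda|\le\gamma n^{1/3},\qquad\lambda\le(\tfrac12-\delta)a.
\end{equation}
Then $\P_{p_\lambda}(L_1\ge k)$ and $n^{1/3}\P_{p_\lambda}(|\Cc(v)|\ge k)$ are both
\begin{enumerate}[(a)]
\item at most $e^{-(1-\delta)G_\lambda(a)}$,
\item at least $e^{-(1+\delta)G_\lambda(a)}$, provided that \eqref{S} also holds.
\end{enumerate}
\end{thm}

\subsection{Further results and sketch of proof}

While proving Theorem \ref{thm:gen} we assume \eqref{T} with $\beta\le\gamma$, together with \eqref{eq:range}. Put
\[\rho=k/n,\qquad\eps=\lambda n^{-1/3},\qquad\sigma=\rho/2-\eps.\]
Then $n\ge\gamma^{-6}$, $k\rho^2=a^3$, $\delta\rho\le\sigma\le\gamma$, $|\eps|\le\sigma/\delta$ and
\[G_\lambda(a)=k\sigma^2/2\ge\delta^2a^3/2.\]
We use an auxiliary parameter $u>0$. We always take $u$ sufficiently small in terms of $\delta$ and $\kappa$, and then $\gamma$ sufficiently small in terms of $u$, $\delta$ and $\kappa$. Constants in $O(\cdot)$ depend only on $\delta$ and $\kappa$. A quantity is $o(1)$ if, for fixed $u$, $\delta$ and $\kappa$, it tends to $0$ with $\gamma$ uniformly in all other parameters. In particular we may absorb $o(1)$ into $O(u^4)$.

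For a set $W$ of vertices, let $\Cc^W(x)$ be the component of $x$ after $W$ has been deleted, with $\Cc^W(x)=\emptyset$ for $x\in W$. Let $\chi_q^W(x)=\E_q|\Cc^W(x)|$. The inequality mentioned in the introduction is as follows.

\begin{prop}\label{prop:dep}
Define $q$ by $\chi(q)=u/\sigma$. For any distinct vertices $x_1,\ldots,x_k$, with $W_t=\{x_1,\ldots,x_t\}$,
\[\sum_{t=1}^k\sum_{y\sim x_t}q\chi_q^{W_t}(y)\le k\chi(q)\Big(1-\frac{\rho\chi(q)}2+O(u^2)\Big).\]
\end{prop}

After some preliminaries in Section \ref{sec:pre}, we prove this in Section \ref{sec:del} by following the expected number of connected pairs of vertices. Deleting $x_t$ destroys at least the square of the $t$th summand, up to a small error. On the other hand, deleting any $\rho n$ vertices does hardly more damage than reducing $q$ by $\rho/m$.

In Section \ref{sec:up} we explore a component at parameter $p_\lambda$, while predicting its final size as if the parameter were $q$. Proposition \ref{prop:dep} bounds the drift of this prediction, and gives the upper bound.

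\begin{prop}\label{prop:up}
We have $\P_{p_\lambda}(L_1\ge k)\le e^{-(1+O(u))G_\lambda(a)}$.
\end{prop}

For the lower bound we move to a parameter at which size $k$ should not be unusual. Let
\[p_*=p_c+\frac{(1+u)\rho}{2m},\]
and use a subscript $*$ for quantities evaluated at $p_*$.

\begin{prop}\label{prop:star}
Suppose that \eqref{S} holds.
\begin{enumerate}[(a)]
\item If $a\le n^{1/200}$ then $\P_*(|\Cc(v)|\ge k)\ge u\chi_*/(16k)$.
\item If $a>n^{1/200}$ then $\P_*(|\Cc(v)|\ge k)\ge e^{-o(a^3)}$.
\end{enumerate}
\end{prop}

Part (a) comes from a lower bound on $\E_*|\Cc(v)|^2$, proved in Section \ref{sec:small}. For part (b), in Section \ref{sec:large}, we can afford to join many smaller components at a polynomial cost for each. A change of measure in Section \ref{sec:fin} takes us back to $p_\lambda$ and completes the proofs of the three theorems.

If we give up the constant, the cubic upper bound needs much less than \eqref{T}. The next result, proved in Section \ref{sec:rough}, does not use the standing assumptions above.

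\begin{prop}\label{prop:rough}
Suppose that $\frac1{2m}\le p\le\frac12$, $\Lambda\ge1$, and $\chi(q)\le\Lambda/(m(p-q))$ for all $q<p$. Then there exists $c=c(\Lambda)>0$ such that $\P_p(L_1\ge k)\le8e^{-ca^3}$ for all $k\le n$.
\end{prop}

This applies to the nearest-neighbour torus at the critical probability of $\Z^d$ for every $d\ge11$. Indeed the required bound on $\chi$ holds on $\Z^d$ \cite{AN,FH}, and $\chi$ is no larger on the torus than on $\Z^d$ \cite[Proposition 2.1]{HH1}.

\subsection{Related work}

For the Erd\H{o}s-R\'enyi graph, Nachmias and Peres \cite{NP} obtained a bound of the form $e^{-ca^3}$ from martingales, and De Ambroggio and Roberts \cite{DR1} recovered the order of \eqref{eq:PR} from ballot theorems. The same authors \cite{DR2} found the order of the tail for percolation on random regular graphs. Van der Hofstad, Kliem and van Leeuwaarden \cite{HKL} treated the scaling limit of a power-law model from a different universality class. In all these models the law of the exploration process is explicit. Kiss \cite{Kiss} found the order of the exponent for planar critical percolation, where the power of $a$ is different.

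The study of finite graphs under the triangle condition of Aizenman and Newman \cite{AN} was begun by Borgs, Chayes, van der Hofstad, Slade and Spencer \cite{B1,B2}. They proved that $\P(L_1\ge an^{2/3})=O(1/a)$ in the critical window. The best earlier bound that we know to hold uniformly in $n$ is $O(a^{-3/2}e^{-ca})$, due to Heydenreich and van der Hofstad \cite[Theorem 1.1]{HH2}. Van der Hofstad and Nachmias \cite{HN} found the typical size of the giant component just above the window on the hypercube.

Aldous's scaling limit \cite{Ald} was established on the hypercube by Blanc-Renaudie, Broutin and Nachmias \cite{BBN}, and on high-dimensional tori by Blanc-Renaudie and Nachmias \cite{BN}. Together with \cite{Pit}, these results determine the tail if we first let $n\to\infty$ and then $a\to\infty$. They do not allow $a$ to grow at any prescribed rate. The limit in \cite{BN} involves lattice-dependent constants, so we do not expect the constant in Theorem \ref{thm:torus} to equal $1/8$ for a fixed lattice.

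\section{Preliminary estimates on component sizes}\label{sec:pre}

The tools in this section are known. We use Russo's formula and the Harris and BK inequalities freely; see \cite{Gri}. When $q$ is clear we write $\chi$, $\chi^W$ and $\tau$ for $\chi(q)$, $\chi_q^W$ and $\tau_q$. Let
\[Q(W)=\sum_x\chi^W(x),\]
which is the expected sum of the squared component sizes after deleting $W$. The first two lemmas follow Aizenman and Newman \cite{AN}; see also \cite{B1}.

\begin{lem}\label{le:basic}
For any $q\in(0,1)$ and any sets of vertices $W$ and $B$,
\begin{enumerate}[(a)]
\item $\chi^{W\cup B}(y)\ge\chi^W(y)-\chi\sum_{w\in B}\tau(y,w)$,
\item $\E_q[|\Cc^W(y)|;\,w\in\Cc^W(y)]\le\chi\tau^2(y,w)$,
\item $\E_q[|\Cc^W(y)||\Cc^W(y')|;\,y'\notin\Cc^W(y)]\ge\chi^W(y)\chi^W(y')-\chi^2\tau^3(y,y')$,
\item $\frac{d}{dq}Q(W)\ge\sum_y\sum_{y'\sim y}\big(\chi^W(y)\chi^W(y')-\chi^2\tau^3(y,y')\big)$, and $\frac d{dq}\chi\le m\chi^2$.
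\end{enumerate}
\end{lem}

\begin{proof}
If $z\in\Cc^W(y)\setminus\Cc^{W\cup B}(y)$, then an open path from $y$ to $z$ visits some $w\in B$. The BK inequality and a sum over $z$ give (a). Three vertices in one component are joined to a common vertex by edge-disjoint open paths, so BK also gives (b). Given $\Cc^W(y)=B$, the mean of $|\Cc^W(y')|\ind_{\{y'\notin B\}}$ is $\chi^{W\cup B}(y')$. Applying (a) and then (b) proves (c).

Opening an edge between distinct components $K$ and $K'$ increases the sum of squared sizes by $2|K||K'|$. Thus Russo's formula and (c) give the first part of (d). Russo's formula and BK give the second.
\end{proof}

Write $\Delta=\beta+10\chi^3/n$, and note that $\Delta\le1/2$ when $q\le p_c$.

\begin{lem}\label{le:chi}
Let $q<p_c$ and $\eta=m(p_c-q)$. Then $\chi\le2/\eta$ and $1/\chi=(1+O(\beta))\eta+O(n^{-1/3})$. In particular $mp_c=1+o(1)$.
\end{lem}

\begin{proof}
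Lemma \ref{le:basic}(d) with $W=\emptyset$ gives $1-\Delta\le\frac d{d\eta}(1/\chi)\le1$. We integrate from $\eta=0$, where $1/\chi=\kappa^{-1}n^{-1/3}$, and use
\[\int\chi^3\,d\eta\le2\int\chi^3\,d(1/\chi)\le\kappa^2n^{2/3}.\]
For the last claim take $q=0$.
\end{proof}

Consequently, whenever $1/\chi=o(1)$ and $\chi=o(n^{1/3})$,
\begin{equation}\label{eq:mod}
\eta\chi=1+o(1),\qquad mq=1+o(1),\qquad\Delta=o(1).
\end{equation}
This applies whenever $u^2/\sigma\le\chi\le u/\sigma$, and when $\chi=u^2/\rho$.

Let $Z_l$ be the number of vertices in components of size at least $l$. The next lemma uses a tree-splitting argument of Hutchcroft \cite{Hut1}.

\begin{lem}\label{le:split}
For any $p$, $\P_p(|\Cc(v)|\ge k)\ge\rho\,\P_p(L_1\ge k)$. If $\P_p(L_1\ge k)\le1/2$, then for $s=0,1,2$,
\[\E_p[|\Cc(v)|^s;\,|\Cc(v)|\ge k]=O\big(\rho k^s\,\P_p(L_1\ge k)\big).\]
\end{lem}

\begin{proof}
The first claim holds because $n\P_p(|\Cc(v)|\ge k)=\E_pZ_k$. Any tree with at least two edges splits into two edge-disjoint subtrees, each with at least a third of the edges. By repeating this, we can cover any component of size at least $k$ by edge-disjoint open trees with between $k$ and $3k$ vertices. The BK inequality therefore gives
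\[\P_p(Z_k>3jk)\le\P_p(L_1\ge k)^{j+1}\qquad\text{for all integers }j\ge0.\]
The expectation in the lemma is at most $\E_p[Z_k^{s+1}]/n$, and the result follows.
\end{proof}

Finally we need the relative entropy method of Dewan and Muirhead \cite{DM} and Hutchcroft \cite{Hut2}.

\begin{lem}\label{le:ent}
For any $0\le q<p<1$ and $l>0$,
\[\P_p(|\Cc(v)|\ge l)\le\frac{2\chi(q)}l+\frac{2m\chi(q)(p-q)^2}{p(1-p)}.\]
\end{lem}

\begin{proof}
Explore $\Cc(v)$ one edge at a time, revealing at most $m|\Cc(v)|$ edges. By the chain rule, the relative entropy of the law of this exploration under $\P_q$ with respect to its law under $\P_p$ is at most $m\chi(q)(p-q)^2/(p(1-p))$. Relative entropy dominates the squared Hellinger distance, and hence dominates $(\P_p(E)^{1/2}-\P_q(E)^{1/2})^2$ for $E=\{|\Cc(v)|\ge l\}$. Since $\P_q(E)\le\chi(q)/l$, we are done.
\end{proof}

\section{The effect of deleting vertices}\label{sec:del}

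In this section we prove Proposition \ref{prop:dep}, so $q$ is given by $\chi(q)=u/\sigma$. Note that $\rho\chi=O(u)$. We first bound from below the effect of deleting one vertex.

\begin{lem}\label{le:one}
If $x\notin W$ and $W'=W\cup\{x\}$, then
\[Q(W)-Q(W')\ge\Big(\sum_{y\sim x}q\chi^{W'}(y)\Big)^2-o(\chi^2).\]
\end{lem}

\begin{proof}
Condition on the configuration in $\Gamma\setminus W'$. A component $K$ of this configuration containing $d_K$ neighbours of $x$ is joined to $x$ with probability
\[1-(1-q)^{d_K}\ge qd_K\big(1-\tfrac q2(d_K-1)\big)_+,\]
independently of the other components. Restoring $x$ increases the sum of squared sizes by at least $\sum|K||K'|$, summed over ordered pairs of distinct components joined to $x$. Therefore
\[Q(W)-Q(W')\ge q^2\,\E_q\sum_{K\ne K'}|K||K'|d_Kd_{K'}-q^3\,\E_q\sum_{K\ne K'}|K||K'|d_K(d_K-1)d_{K'}.\]
Write the first sum as a sum over neighbours $y\in K$ and $y'\in K'$ of $x$. By Lemma \ref{le:basic}(c) and \eqref{T}, the first term is at least
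\[\Big(\sum_{y\sim x}q\chi^{W'}(y)\Big)^2-\chi^2q^2(m+m^2\Delta).\]
Write the second sum as a sum over distinct neighbours $y,y''\in K$ and $y'\in K'$ of $x$. Given the component of $y$, the factor $|K'|$ contributes at most $\chi$. By Lemma \ref{le:basic}(b), each triple therefore contributes at most $\chi^2\tau^2(y,y'')\le\chi^2\tau^3(y,y'')\le\chi^2\Delta$. So the second term is at most $(mq)^3\chi^2\Delta$, and \eqref{eq:mod} completes the proof.
\end{proof}

Next we bound from above the effect of deleting $k$ vertices. Lemma \ref{le:basic}(a) gives only $Q(\emptyset)-Q(W)\le k\chi^2$, and we need the next term. We obtain it by using the crude bound at a smaller parameter, where it is more accurate, and then integrating a differential inequality.

\begin{lem}\label{le:many}
If $\rho\chi\ge u^2$ and $|W|=k$, then $Q(\emptyset)-Q(W)\le k\chi^2(1-\rho\chi+O(u^2))$.
\end{lem}

\begin{proof}
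Define $q_0$ by $\chi(q_0)=u^2/\sigma$. For $s\in[q_0,q]$ let $f=\chi_s^W$ and $X(s)=\frac1n\sum_yf(y)$. By Lemma \ref{le:basic}(a),
\begin{equation}\label{eq:crude}
X(s)\ge\chi(s)(1-\rho\chi(s))\ge\chi(s)/2.
\end{equation}
Considering the first edge of a path from $y$ gives $f(y)\le1+s\sum_{y'\sim y}f(y')$. Hence, by Cauchy-Schwarz,
\[\sum_y\sum_{y'\sim y}f(y)f(y')\ge\frac1s\sum_yf(y)(f(y)-1)\ge\frac ns(X^2-X).\]
Together with Lemma \ref{le:basic}(d), \eqref{eq:crude} and \eqref{eq:mod}, this shows that
\[-\frac d{ds}\frac1X\ge\frac1s\Big(1-\frac2{\chi(s)}\Big)-4m\Delta=m(1-o(1)).\]
Since $-\frac d{ds}\frac1{\chi(s)}\le m$, the derivative of $1/X-1/\chi$ is at most $o(m)$. Also $m(q-q_0)\le2\sigma/u^2$ by Lemma \ref{le:chi}, and $\sigma\le\rho/u$ because $\rho\chi(q)\ge u^2$. Using \eqref{eq:crude} at $q_0$, we obtain
\[\frac1{X(q)}-\frac1{\chi(q)}\le\frac1{X(q_0)}-\frac1{\chi(q_0)}+o(\rho)\le\frac\rho{1-\rho\chi(q_0)}+o(\rho)=\rho(1+O(u^2)).\]
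Thus $X(q)\ge\chi/(1+w)$ with $w=\rho\chi(1+O(u^2))$, and
\[Q(\emptyset)-Q(W)\le\frac{n\chi w}{1+w}=k\chi^2(1-\rho\chi+O(u^2)).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dep}]
Let $\phi_t=\sum_{y\sim x_t}q\chi^{W_t}(y)$. If $\rho\chi<u^2$, then the trivial bound $\phi_t\le mq\chi=(1+o(1))\chi$ is enough. Otherwise Lemmas \ref{le:one} and \ref{le:many} give
\[\sum_{t=1}^k\phi_t^2\le Q(\emptyset)-Q(W_k)+o(k\chi^2)\le k\chi^2(1-\rho\chi+O(u^2)),\]
and the result follows from Cauchy-Schwarz.
\end{proof}

\section{The upper bound: an exploration process argument}\label{sec:up}

For a set $A$ of vertices, we explore $\Cc(A)=\bigcup_{x\in A}\Cc(x)$ as follows. Let $W_0=\emptyset$. At step $t$, use a fixed rule to choose a vertex $x_t\notin W_{t-1}$ that either lies in $A$ or is joined to $W_{t-1}$ by a revealed open edge. Set $W_t=W_{t-1}\cup\{x_t\}$, and reveal one at a time the edges from $x_t$ to vertices outside $W_t$. Stop after $k$ steps, or earlier if no vertex is available. All $k$ steps are completed exactly when $|\Cc(A)|\ge k$. Write $\omega_e$ for the indicator that the edge $e$ is open.

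\begin{proof}[Proof of Proposition \ref{prop:up}]
Let $p=p_\lambda$, define $q$ by $\chi=\chi(q)=u/\sigma$, and put $\theta=\sigma/\chi=\sigma^2/u$. By \eqref{eq:mod},
\begin{equation}\label{eq:drift}
\frac{p-q}q\chi=\frac{(\eta+\eps)\chi}{mq}=1+\eps\chi+o(1).
\end{equation}
Since $\eps\chi=O(u)$, we have $p>q$.

At each stage of the exploration, let $H$ be the conditional mean of $|\Cc(A)|$ under $\P_q$, given the revealed edges. Its initial value $H_0$ is at most $|A|\chi$. Revealing $e=x_ty$ changes $H$ by $(\omega_e-q)I_e$, where $I_e$ is the conditional mean increase in $|\Cc(A)|$ when $e$ is switched from closed to open. The edges already revealed ensure that $W_t\subset\Cc(A)$, so this increase is either $0$ or $|\Cc^{W_t}(y)|$. No edge of $\Gamma\setminus W_t$ has been revealed, and so
\[0\le I_e\le\chi^{W_t}(y)\le\chi.\]

Now run the exploration under $\P_p$. Since $\theta I_e\le\sigma$, the conditional mean of $e^{\theta(\omega_e-q)I_e}$ given the past is at most
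\[\exp\big(p(e^{\theta I_e}-1)-q\theta I_e\big)\le e^{c_e},\qquad\text{where }c_e=(p-q)\theta\chi^{W_t}(y)+\tfrac12p\sigma^2e^\sigma.\]
Thus $\exp(\theta(H-H_0)-\sum c_e)$ is a supermartingale, where the sum is over revealed edges.

If all $k$ steps are completed then $H\ge k$ at the end. In that case Proposition \ref{prop:dep} and \eqref{eq:drift} give the deterministic bound
\begin{align*}
\sum c_e&\le\theta k\big(1+\eps\chi-\tfrac12\rho\chi+O(u^2)\big)+\tfrac12k\sigma^2(1+o(1))\\
&=\theta k-\tfrac12k\sigma^2+O(uk\sigma^2).
\end{align*}
By Markov's inequality,
\[\P_p(|\Cc(A)|\ge k)\le\exp\big(\sigma|A|-(1+O(u))G_\lambda(a)\big).\]
Finally let $A$ consist of $\lceil1/\rho\rceil$ independent uniform vertices. It meets any given set of size $k$ with probability at least $1/2$, so $\P_p(L_1\ge k)\le2\P(|\Cc(A)|\ge k)$. Since $\sigma|A|\le2\sigma/\rho\le4G_\lambda(a)/(\delta a^3)$, the result follows.
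\end{proof}

\section{Small $k$: a second moment bound}\label{sec:small}

We assume \eqref{S} in this section and the next, and write $\Cc=\Cc(v)$. The first two lemmas hold for all $a$ satisfying \eqref{eq:range}.

\begin{lem}\label{le:tail}
We have $\E_*[|\Cc|\wedge l]=O(\rho l+l^{1/2})$ for all $l>0$. Furthermore $\chi_*=O(\rho k)$ and $\E_*[|\Cc|^2;\,|\Cc|\ge2k]=o(k\chi_*)$.
\end{lem}

\begin{proof}
Put $\eta=\rho+l^{-1/2}$. If $\eta\le1/2$, Lemmas \ref{le:chi} and \ref{le:ent} with $q=p_c-\eta/m$ give $\P_*(|\Cc|\ge l)=O(\eta)$. Otherwise this bound is trivial. Integrating over $l$ proves the first claim.

Now $p_*=p_{\lambda'}$ with $\lambda'=(1+u)a/2\le\frac38\cdot2a$. Applying Proposition \ref{prop:up} with $2k$, $\lambda'$, $1/8$ and $3\gamma$ in place of $k$, $\lambda$, $\delta$ and $\gamma$ gives $\P_*(L_1\ge2k)\le e^{-a^3/32}$. By Lemma \ref{le:split},
\[\E_*[|\Cc|^s;\,|\Cc|\ge2k]=O(\rho k^se^{-a^3/32})\qquad\text{for }s=1,2.\]
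The remaining claims follow, since $k^{1/2}\le\rho k=a^2n^{1/3}\le a^2\chi_*/\kappa$.
\end{proof}

Call a matrix \emph{invariant} if it commutes with the automorphisms of $\Gamma$.

\begin{lem}\label{le:mix}
Let $q\le p_c$. Let $X$ be a product, in any order, of four copies of $\tau_q$ and any number of invariant doubly stochastic matrices. Then $|X(x,y)-\chi(q)^4/n|\le2n^{3/10}$ for all $x$ and $y$.
\end{lem}

\begin{proof}
The projection $\Pi$ onto constant vectors commutes with each factor. Thus $Y=X-\chi^4\Pi$ is obtained from $X$ by replacing each $\tau$ with $\tau-\chi\Pi$. Doubly stochastic matrices have operator norm $1$. By H\"older's inequality for Schatten norms, \eqref{S} and \eqref{T}, the sum of the singular values of $Y$ satisfies
\[\|Y\|_1\le n^{3/10}\operatorname{tr}(\tau^3)\le2n^{13/10}.\]
The matrices $(YY^T)^{1/2}$ and $(Y^TY)^{1/2}$ are invariant, so all their diagonal entries equal $\|Y\|_1/n$. Applying Cauchy-Schwarz to the singular value decomposition gives $|Y(x,y)|\le\|Y\|_1/n$.
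\end{proof}

\begin{lem}\label{le:second}
If $a\le n^{1/200}$ then $\E_*|\Cc|^2\ge(1+u/2)k\chi_*$.
\end{lem}

\begin{proof}
Define $q$ by $\chi=\chi(q)=u^2/\rho$, and let $q'=(p_*-q)/(1-q)$. We use sprinkling, as in \cite{AKS}. Replace each edge by a blue copy, open with probability $q$, and an independent red copy, open with probability $q'$. The resulting components have the same law as under $\P_*$.

Let $D$ be the transition matrix of simple random walk on $\Gamma$, and set $\mu=mq'\chi$ and $R=(\mu/\chi)\tau D$. Then $R/\mu$ is doubly stochastic. By \eqref{eq:mod} and Lemma \ref{le:tail},
\begin{equation}\label{eq:mu}
\mu=1+\tfrac12(1+u)u^2+o(1)\qquad\text{and}\qquad\chi^2\chi_*/n=O(u^4).
\end{equation}
Since $\chi^4/n\ge u^8n^{1/3-1/50}$, the matrices in Lemma \ref{le:mix} have entries $(1+o(1))\chi^4/n$.

Write $\langle X\rangle=\operatorname{tr}(X)/n$. If $X$ and $Y$ have non-negative entries, then $\langle XY\rangle$ is at most the largest entry of $X$ times the largest row sum of $Y$. Also let $U(y,y')=\E_*[|\Cc(y)|;\,y'\in\Cc(y)]$, a matrix whose rows sum to $\E_*|\Cc|^2$.

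Let $B$ be the blue component of a vertex $z$. For $w\notin B$, let $N_w$ count the open red edges from $B$ to its complement whose outer endpoint is connected to $w$ outside $B$. Then
\[\ind_{\{w\in\Cc(z)\}}\ge N_w-\tfrac12N_w(N_w-1).\]
Conditioning on $B$ does not affect the red edges, or the blue edges outside $B$. Summing over $w$ and taking expectations therefore gives
\[\chi_*\ge q'\,\E\sum_{x\in B}\sum_{y\sim x}\chi_*^B(y)-\frac{q'^2}2\,\E\sum_{x,x'\in B}\ \sum_{y\sim x,\,y'\sim x'}U(y,y').\]
By Lemma \ref{le:basic}(a), $\chi_*^B(y)\ge\chi_*(1-\sum_{x'\in B}\tau_*(y,x'))$. By Lemma \ref{le:basic}(b), the average over $z$ of $\P(x,x'\in B)$ is at most $\chi\tau^2(x,x')/n$. Hence
\begin{equation}\label{eq:bonf}
\chi_*\ge\mu\chi_*-\mu\chi_*\langle\tau^2D\tau_*\rangle-\frac{\mu^2}{2\chi}\langle D\tau^2DU\rangle.
\end{equation}

We bound the two traces in turn. Cutting a path at its first red edge and using BK gives the entrywise inequality
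\begin{equation}\label{eq:cut}
\tau_*\le\tau+R\tau_*=\tau\big(I+(\mu/\chi)D\tau_*\big).
\end{equation}
In particular $\tau_*\le(I+R)\tau+R^2\tau_*$. The entries of $\tau^3D$ are at most $1/m+\Delta=o(1)$, and those of $\tau^2DR^2$ are $O(\chi^2/n)$ by Lemma \ref{le:mix}. Thus
\begin{equation}\label{eq:tr1}
\langle\tau^2D\tau_*\rangle\le\langle\tau^3D(I+R)\rangle+\langle\tau^2DR^2\tau_*\rangle=o(1)+O(\chi^2\chi_*/n)=O(u^4).
\end{equation}

Next suppose that $y$, $y'$ and $w$ lie in one component, and join them to a common vertex by edge-disjoint open paths. If the path from $y$ has at least two red edges, cut it just after the second. The remaining edges connect the cut point to both $y'$ and $w$. Otherwise treat the three paths separately. Using BK in each case and summing over $w$, we get
\[U\le R^2U+\chi_*(I+R)\tau\tau_*.\]
By Lemma \ref{le:mix}, the entries of $D\tau^2DR^2$ are $(1+o(1))\mu^2\chi^2/n$, and those of $D\tau^2D(I+R)\tau^2$ are $O(\chi^4/n)$. The rows of $I+(\mu/\chi)D\tau_*$ sum to $O(\chi_*/\chi)$. Using \eqref{eq:cut} once more,
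\begin{equation}\label{eq:tr2}
\langle D\tau^2DU\rangle\le(1+o(1))\frac{\mu^2\chi^2}n\E_*|\Cc|^2+O\Big(\frac{\chi^3\chi_*^2}n\Big).
\end{equation}

Substituting \eqref{eq:mu}, \eqref{eq:tr1} and \eqref{eq:tr2} into \eqref{eq:bonf} gives
\[(1+O(u^2))\frac\chi{2n}\E_*|\Cc|^2\ge\chi_*\big(\tfrac12(1+u)u^2-O(u^4)\big).\]
Since $\chi/n=u^2/k$, we conclude that $\E_*|\Cc|^2\ge(1+u-O(u^2))k\chi_*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:star}(a)]
Split according to whether $|\Cc|<k$, $k\le|\Cc|<2k$ or $|\Cc|\ge2k$. By Lemmas \ref{le:tail} and \ref{le:second},
\[(1+u/2)k\chi_*\le\E_*|\Cc|^2\le k\chi_*+4k^2\P_*(|\Cc|\ge k)+o(k\chi_*).\qedhere\]
\end{proof}

\section{Large $k$: joining components together}\label{sec:large}

Add to $\Gamma$ a ghost vertex $g$, joined to each other vertex by an edge that is open with probability $h$. The probability that $v$ is connected to $g$ is
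\[M=M(p,h)=1-\E_p(1-h)^{|\Cc|}.\]
The next lemma is an inequality of Aizenman and Barsky \cite{AB}, in the sharpened form used by van der Hofstad and Nachmias \cite[Appendix A]{HN}. Lemma \ref{le:medium} is a version of the lower bound in \cite[Theorem 2.2]{HN}. We include proofs because we need to allow graphs of fixed degree.

\begin{lem}\label{le:AB}
For $p,h\in(0,1)$, we have $M\le h\,\partial_hM+(h+\frac12mpM)\,\partial_p(pM)$.
\end{lem}

\begin{proof}
Put $b=h+\frac12mpM$. Say that $y$ is \emph{doubly connected} if it has two edge-disjoint open paths to $g$. In that case either one path is the edge $yg$, or there are at least two neighbours $y'$ of $y$ for which $\{yy'\text{ open}\}$, $\{y'\leftrightarrow g\}$ and $\{y\leftrightarrow g\}$ occur disjointly. By BK, in any subgraph,
\begin{equation}\label{eq:double}
\P(y\text{ is doubly connected})\le b\,\P(y\leftrightarrow g).
\end{equation}

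The probability that exactly one vertex of $\Cc$ has an open edge to $g$ is $h\,\partial_hM$. The probability that $v$ is doubly connected is at most $bM$. In any other case in which $v\leftrightarrow g$, Menger's theorem gives a last pivotal edge $xy$, and this is an edge of $\Gamma$. Let $K$ be the set of vertices connected to $v$ when $xy$ is closed. Then $x\in K$, $g\notin K$, the edge $xy$ is open, and $y$ is doubly connected outside $K$. Conditioning on $K$ and using \eqref{eq:double}, this case has probability at most $pb\sum_e\P(e\text{ is pivotal})$, summed over edges of $\Gamma$. By Russo's formula this equals $bp\,\partial_pM$.
\end{proof}

\begin{lem}\label{le:medium}
If $l=\rho^{-2}a^{1/8}$ then $\P_*(|\Cc|\ge l)\ge(1+u/4)\rho$.
\end{lem}

\begin{proof}
Suppose that $p\in[p_c,p_*]$ and $h\in[n^{-2/3},\rho^2]$. Choose $q\le p_c$ with $\chi(q)=\kappa h^{-1/2}$. Since $\E_q|\Cc|^2\le\chi(q)^3$ by Lemma \ref{le:basic}(b),
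\begin{equation}\label{eq:M0}
M(p,h)\ge h\chi(q)-\tfrac12h^2\chi(q)^3\ge\tfrac12\kappa h^{1/2}.
\end{equation}
Thus $h/M=o(1)$, and Lemma \ref{le:AB} becomes
\[1\le h\,\partial_h\log M+(\tfrac12+o(1))\,\partial_p(pM).\]
Integrate this against $dp\,dh/h$ over a rectangle $[s_1,s_2]\times[h_1,h_2]$ in the stated range. Writing $M_i=M(s_i,h_i)$ and using the monotonicity of $M$, we get
\begin{equation}\label{eq:rect}
M_2\ge(2-o(1))\,m(s_2-s_1)\Big(1-\frac{\log(M_2/M_1)}{\log(h_2/h_1)}\Big).
\end{equation}

We apply this twice. First take $(s_1,h_1)=(p_c,n^{-2/3})$ and $(s_2,h_2)=(p_c+\frac{u\rho}{4m},a^{3/2}n^{-2/3})$. If $M_2\le\rho$, then $M_2/M_1\le2a/\kappa$ by \eqref{eq:M0}, so the last factor in \eqref{eq:rect} is at least $1/3-o(1)$. Whether or not $M_2\le\rho$, we get $M_2\ge u\rho/7$.

Now use this second point as the lower corner, and $(p_*,h)$ as the upper corner, where $h=a^{7/4}n^{-2/3}=\rho^2a^{-1/4}$. If $M(p_*,h)\le2\rho$, then $M_2/M_1\le14/u$ and the last factor in \eqref{eq:rect} is $1-o(1)$. In either case
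\[M(p_*,h)\ge(1+u/2-o(1))\rho.\]
On the other hand, by Lemma \ref{le:tail},
\[M(p_*,h)\le\P_*(|\Cc|\ge l)+h\,\E_*[|\Cc|\wedge l]=\P_*(|\Cc|\ge l)+O(\rho a^{-1/8}).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:star}(b)]
Take $l$ as in Lemma \ref{le:medium}. Then $\E_*Z_l\ge(1+u/4)k$ and $Z_l\le n$, so
\[\P_*(Z_l\ge k)\ge u\rho/4\ge1/n.\]
Let $j=\lceil k/l\rceil=\lceil a^{23/8}\rceil$. If $Z_l\ge k$, there is a non-empty set $A$ of at most $j$ vertices with $|\Cc(A)|\ge k$. There are at most $n^j$ such sets, so some deterministic $A$ satisfies $\P_*(|\Cc(A)|\ge k)\ge n^{-j-1}$.

By Lemma \ref{le:mix}, $\tau_{p_c}^4(x,y)\ge\kappa^4n^{1/3}-2n^{3/10}\ge1$ for all $x$ and $y$. This entry is a sum of $n^3$ terms, each of which is at most $\tau_{p_c}(x,y)$ by the Harris inequality. Hence $\tau_*(x,y)\ge n^{-3}$. Using Harris again,
\[\P_*(|\Cc(v)|\ge k)\ge\P_*(|\Cc(A)|\ge k)\prod_{x\in A}\tau_*(v,x)\ge n^{-4j-1}.\]
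Since $\log n\le200\log a$, the right-hand side is $e^{-o(a^3)}$.
\end{proof}

\section{Proofs of Theorems \ref{thm:cube}, \ref{thm:torus} and \ref{thm:gen}: a change of measure}\label{sec:fin}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Let $p=p_\lambda$ and $E=\{|\Cc(v)|\ge k\}$. By Proposition \ref{prop:up} and Lemma \ref{le:split}, $n^{1/3}\P_p(E)$ is within a constant factor of $a\P_p(L_1\ge k)$. Since $\log a=o(G_\lambda(a))$, it suffices to treat either one of the two quantities in the theorem. Part (a) then follows from Proposition \ref{prop:up} by taking $u$ small.

For (b), run the exploration of Section \ref{sec:up} with $A=\{v\}$. It determines $E$ and reveals $N\le m(|\Cc(v)|\wedge k)$ edges. Let $Y=\sum(\omega_e-p_*)$, summed over these edges. Under $\P_*$ this is a stopped martingale, with
\[\E_*Y^2\le mp_*\chi_*\le2\chi_*\qquad\text{and}\qquad\E_*e^{tY}\le e^{2kt^2}\quad\text{for }t\in[0,1].\]
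Using Chebyshev's inequality, or Markov's inequality with $t=u\rho/4$, we get
\[\P_*(Y>u\rho k)\le\frac{2\chi_*}{u^2a^3k}\wedge e^{-u^2a^3/8}.\]
In both cases of Proposition \ref{prop:star} this is $o(\P_*(E))$. Since $\chi_*/k\ge\kappa n^{-1/3}/a$, we deduce that
\[\P_*(E,\,Y\le u\rho k)\ge n^{-1/3}e^{-o(a^3)}.\]

The likelihood ratio of the exploration under $\P_p$ with respect to $\P_*$ is $e^{-\xi Y-JN}$, where
\[\xi=\log\frac{p_*(1-p)}{p(1-p_*)}\qquad\text{and}\qquad J=p_*\log\frac{p_*}p+(1-p_*)\log\frac{1-p_*}{1-p}.\]
We have $mp=1+o(1)$ and $m(p_*-p)=\sigma+u\rho/2=(1+O(u))\sigma$. Taylor expansion gives $0<\xi=O(\sigma)$ and $mJ=(1+O(u))\sigma^2/2$. Therefore
\[\P_p(E)\ge e^{-\xi u\rho k-Jmk}\,\P_*(E,\,Y\le u\rho k)\ge n^{-1/3}e^{-(1+O(u))G_\lambda(a)},\]
and (b) follows by taking $u$ small.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:cube} and \ref{thm:torus}]
For all the graphs in question, \eqref{T} holds with $\beta\le C/m$ once $m$ is large, by \cite[Proposition 1.2 and Theorem 1.3]{B2}. Here $C$ is absolute, except for the spread-out torus, where it depends on $d$ and we need $r$ large.

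The eigenvalues of $\tau_q$ and $D$ are their Fourier coefficients. Under the same assumptions, \cite[Sections 5 and 6]{B2} proves the infrared bound
\[\hat\tau_q(\xi)\le\frac C{1-\hat D(\xi)}\qquad\text{for all }\xi\ne0\text{ and }q\le p_c.\]
By \cite[Section 2.2]{B2}, for $\xi\neq0$ the denominator is at least $1/\log_2n$ on hypercubes and Hamming graphs, and at least $c_dr^{-2}\ge c_dn^{-2/7}$ on the tori. Since $2/7<3/10$, \eqref{S} holds for large $n$. Theorem \ref{thm:cube} now follows from Theorem \ref{thm:gen}, as $\delta$ is arbitrary.

For the tori, \cite[Theorem 2.1]{HH2} states that the critical probability of the infinite lattice is within $Cn^{-1/3}$ of $p_c$, with $C$ independent of $r$. It therefore equals $p_\lambda$ with $\lambda$ bounded, so $G_\lambda(a)/a^3\to1/8$ as $a\to\infty$, uniformly in $r$. The first claim of Theorem \ref{thm:torus} follows from Theorem \ref{thm:gen} after decreasing $\gamma$, which also forces $r$ to be large.

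For the second claim we may assume that $n$ is large, by adjusting the constants. Monotonicity in $k$ gives the lower bound for $a<1/\gamma$ and the upper bound for $k>\gamma n$. The lower bound for $k>\gamma n$ holds because a fixed spanning tree is open with probability $p^{n-1}$.
\end{proof}

\section{An upper bound without a small triangle diagram}\label{sec:rough}

We finish with Proposition \ref{prop:rough}. The idea is that a large component must consist mostly of large subcritical pieces, and it is unlikely that the whole graph contains enough of them.

\begin{proof}[Proof of Proposition \ref{prop:rough}]
Lemma \ref{le:ent} does not use \eqref{T}. Applied with $q=p-l^{-1/2}/m$, it gives $\P_p(|\Cc|\ge l)\le10\Lambda l^{-1/2}$ for $l\ge4$, and this is trivial for smaller $l$. Hence
\begin{equation}\label{eq:trunc}
\E_p[|\Cc|\wedge l]\le20\Lambda l^{1/2}\qquad\text{for all }l>0.
\end{equation}
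Now set $\rho=k/n$, $b=1/(400\Lambda)$ and
\[\eta=\frac{b^2\rho}{8\Lambda},\qquad q=p-\frac\eta m,\qquad l=\frac{b^2}{\eta^2},\qquad\theta=\frac{\eta^2}{4\Lambda^2}.\]
Then $\chi=\chi(q)\le\Lambda/\eta$, $\theta\chi^2\le1/4$ and $\theta l\le1$.

We first bound $Z_l$ under $\P_q$. The function $f(s)=\ind_{\{s\ge l\}}(e^{\theta s}-1)/s$ is non-decreasing. Expanding a product over components,
\[e^{\theta Z_l}=\sum_{j\ge0}\frac1{j!}\sum_{x_1,\ldots,x_j}\prod_{i=1}^jf(|\Cc(x_i)|),\]
where $x_1,\ldots,x_j$ must lie in distinct components. Conditioning on these components one at a time gives $\E_qe^{\theta Z_l}\le\exp(n\E_qf(|\Cc|))$. The tree-graph bounds $\E_q|\Cc|^{j+1}\le(2j-1)!!\,\chi^{2j+1}$ of \cite{AN} imply that $\E_q[|\Cc|e^{\theta|\Cc|}]\le2\chi$. Thus $n\E_qf(|\Cc|)\le2n\theta\chi/l\le\theta k/4$, and
\[\P_q(Z_l\ge k/2)\le e^{-\theta k/4}.\]

Realise $\P_p$ using blue edges with parameter $q$ and red edges with parameter $(p-q)/(1-q)\le2\eta/m$. Let $A$ consist of $\lceil1/\rho\rceil$ independent uniform vertices, and reveal their blue components. Then test the red edges leaving the revealed set one at a time. Whenever one is open, reveal the blue component of its outer endpoint. Stop when at least $k$ vertices have been found or no untested edge remains. At most $mk$ tests are made.

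Let $Y$ be the total size of the revealed blue components with fewer than $l$ vertices. Given the past, the size of each new component is stochastically dominated by $|\Cc|$ under $\P_p$. By \eqref{eq:trunc}, revealing it multiplies $e^{\theta Y}$ by a factor with conditional mean at most $1+40\Lambda\theta l^{1/2}=1+\theta/(10\eta)$. Each test therefore contributes a factor with conditional mean at most $1+\theta/(5m)$. Since $|A|\theta/(10\eta)\le1$, we get $\E e^{\theta Y}\le e^{1+\theta k/5}$, and so $\P(Y\ge k/2)\le e^{1-\theta k/4}$.

If $|\Cc(A)|\ge k$ then $Y+Z_l\ge k$, where $Z_l$ refers to the blue edges. Hence
\[\P_p(L_1\ge k)\le2\P(|\Cc(A)|\ge k)\le8e^{-\theta k/4}.\]
Since $\theta k/a^3$ is a positive constant depending only on $\Lambda$, the proof is complete.
\end{proof}

\end{document}
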